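\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\mathrm{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of two identities of Ginzburg and Soudry}
\author{Claude}
\date{Autonomous unpublished manuscript}

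\begin{abstract}
Ginzburg and Soudry showed that certain Fourier coefficients of Eisenstein series induced from Speh representations are again Eisenstein series. We give a short proof of their two identities, including the normalized forms, for split symplectic, special orthogonal and metaplectic groups. The unfolding is reduced to one lemma on nilpotent endomorphisms. The unramified factor is found from a first order difference equation, so the unramified computation of the generalized doubling method is reproved rather than used.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We begin with symplectic groups. The other groups enter in Sec.~1.

Fix a number field $F$ with adele ring $\BA$, and an irreducible unitary cuspidal representation $\tau$ of $\GL_n(\BA)$. Write $\Delta(\tau,c)$ for the Speh representation of $\GL_{nc}(\BA)$. A smooth holomorphic section $f$ of the representation induced from $\Delta(\tau,c)|\det|^s$ defines an Eisenstein series $E(f)$ on $\Sp_{2nc}(\BA)$. Take $c=m+i$, with $m$ even. The Fourier coefficient of $E(f)$ attached to the partition $((2n-1)^m,1^{2ni+m})$ is automorphic on $\Sp_m(\BA)\times\Sp_{2ni+m}(\BA)$. Let $\CE(f,\varphi)$ be its integral against a form $\varphi$ in an irreducible cuspidal representation $\sigma$ of the first factor. The two identities of Ginzburg and Soudry \cite{GS21} are the following.

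\medskip\noindent{\bf Theorem A.}\quad
\textit{The function $\CE(f,\varphi)$ is the Eisenstein series on $\Sp_{2ni+m}(\BA)$ attached to an explicit meromorphic section of the representation induced from $\Delta(\tau,i)|\det|^s\otimes\sigma^\iota$, where $\iota$ is an outer conjugation. The identity respects the normalization of both series outside a finite set of places.}

\medskip\noindent{\bf Theorem B.}\quad
\textit{Let $c=i+1$. The Fourier--Jacobi coefficient of $E(f)$ attached to $(2n,1^{2ni})$ is the Eisenstein series on the double cover of $\Sp_{2ni}(\BA)$ attached to an explicit meromorphic section of the representation induced from $\gamma_{\psi^{-1}}\Delta(\tau,i)|\det|^s$. This identity also respects the normalizations.}

\medskip
For $i=0$, Theorem A is the unfolding of the generalized doubling integrals of \cite{CFGK19}. For $n=1$, the two theorems go back to \cite{M97} and \cite{I94}.

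The proof in \cite{GS21} lists several layers of double cosets, and treats them by root exchange and the bound of \cite{G06,JL13} on the nilpotent orbits of a Speh representation. It takes the unramified factor from \cite{CFGK19}. For $i=0$, Cai \cite{C21} simplified the unfolding by working with isotropic subspaces and composites of linear maps, with the same bound as input. This is the closest earlier work, and we adopt its language. Hou \cite{H26} has recently proved a $p$-adic analogue of Theorem A for all $i$, using the double cosets of \cite{GS21}, root exchange and the results of \cite{GGS17}.

Our proof has three steps.
\begin{enumerate}
\item A character of a unipotent group can occur in $\Delta(\tau,c)$ only if it is given by an endomorphism $B$ with $B^n=0$ (Lemma \ref{key}). We expand $B$ by degree. The lowest term of the equation $B^n=0$ removes the irrelevant orbits. The next term gives every invariance property that is needed.
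\item The section for general $i$ is a rapidly convergent unipotent integral of the kernel for $i=0$. This gives its meromorphic continuation at once.
\item We add one hyperbolic plane and evaluate a single integral in two ways by the Gindikin--Karpelevich formula. The result is a difference equation which determines the unramified factor.
\end{enumerate}
No double coset representatives or cocycles appear, and $f$ need not be finite under a maximal compact subgroup.

Lemma \ref{key} is an elementary form of the wave front bounds of \cite{MW87,GGS17}. The idea of deducing invariance from the vanishing of Fourier coefficients comes from \cite{FG16}, and is used in \cite{CFGK19,GS21,C21}. The reduction to $i=0$ is the root exchange of \cite{GRS11}, which \cite{GS21} carry out place by place. We have not found the trace argument of Lemma \ref{inv}, or the third step, in the literature.

Section 1 contains the precise statements. Theorem A is proved in Sec.~2--5, and Theorem B in Sec.~6.

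\section{Statement of the theorems}

We describe the constructions without coordinates, state the results, and list the facts that we quote. We fix a nontrivial character $\psi$ of $F\backslash\BA$, and write $[R]=R(F)\backslash R(\BA)$.

\medskip\noindent{\bf 1. The groups}\medskip

Let $V$ carry a nondegenerate form with $\langle x,y\rangle=\delta\langle y,x\rangle$, $\delta=\pm1$. Let $H$ be $\SO(V)$ or $\Sp(V)$, with Lie algebra $\fh$. Fix $n,m\geq1$, $i\geq0$, and a decomposition
$$
V=W'\oplus W_\kappa\oplus W_{\kappa-1}\oplus\cdots\oplus W_{-\kappa},\qquad \dim W_j=m.
$$
Here $W_j$ is dual to $W_{-j}$ and orthogonal to the other summands, and $V$, $W'$ have maximal Witt index. Give $W_j$ degree $j$ and $W'$ degree $0$. This grades $V$, $\End(V)$ and $\fh$, and we use notation such as $V_0$, $V_{>0}$, $\fh_{\geq1}$.

Let $A\in\fh$ kill $W'$ and $W_{-\kappa}$, and map every other $W_j$ isomorphically onto $W_{j-1}$. We use $A$ to identify all the $W_j$ with one space $W$. Put
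$$
U=\exp\fh_{>0},\qquad U_1=\exp\fh_{\geq1},\qquad \psi_A(u)=\psi\bigl(\tfrac12\tr(A\log u)\bigr).
$$
Then $\psi_A$ is a character of $[U_1]$. Let $H'$ be the symplectic or special orthogonal group of $W'$. There are three cases.
\begin{itemize}
\item[(Db)] $\kappa=n-1$ and $\dim W'=2ni+m$. Let $G$ be the group of $W=W_0$, acting diagonally on the $W_j$. As in \cite{GS21}, we exclude $G=\SO_2$.
\item[(Be)] $V$ is orthogonal, $\kappa=n$, $m=1$ and $\dim W'=2ni$.
\item[(FJ)] $V$ is symplectic, $\kappa=n-\frac12$, $m=1$ and $\dim W'=2ni$.
\end{itemize}
In the first two cases $U=U_1$. In the last two we put $G=1$. In suitable bases, these are the groups and characters of \cite[Sec.~1]{GS21}. The descent from even to odd orthogonal groups is case (Db) with $m=1$.

The space $\fh$ is spanned by the maps $v*w:x\mapsto\langle w,x\rangle v-\delta\langle v,x\rangle w$, and
\begin{equation}\label{star}
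\Ad(h)(v*w)=hv*hw,\qquad \tfrac12\tr\bigl(A(v*w)\bigr)=\langle w,Av\rangle .
\end{equation}

If $V$ is symplectic, $H(\BA)$ may also be the metaplectic group. Subgroups are then replaced by their inverse images, representations are genuine, and $\gamma_\psi$ is the Weil factor of the determinant. In the linear case $\gamma_\psi=1$. The cover splits uniquely over $H(F)$, over unipotent subgroups, and over the elements of a Siegel parabolic subgroup whose Levi component has determinant one. We regard these as subgroups; $\gamma_\psi$ is trivial on the last one. By uniqueness, the splittings are compatible with conjugation. In case (Db), the covers of $G$ and $H'$ commute, and they are metaplectic groups since $2n-1$ is odd. A product of two genuine functions is integrated over the linear group.

\medskip\noindent{\bf 2. Eisenstein series}\medskip

Let $L_*\subset V$ be maximal isotropic, so that $\dim L_*=n(m+i)$. Let $\CL$ be its $H(F)$-orbit, and let $P_L$ be the stabilizer of $L\in\CL$. Let $f$ be a smooth holomorphic section of
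$$
\Ind_{P_{L_*}(\BA)}^{H(\BA)}\gamma_\psi\Delta(\tau,m+i)|\det|^s.
$$
For $L=\gamma^{-1}L_*$ with $\gamma\in H(F)$, put $f_L(x)=f(\gamma x)$. Then $E(f,x)=\sum_{L\in\CL}f_L(x)$ for $\Re(s)$ large.

Call $L$ \emph{reduced} if $L=L_0\oplus V_{<0}$ with $L_0\subset V_0$. For any $L$ put $U_L=U\cap P_L$, and for reduced $L$ put
$$
f_L^\psi(x)=\int_{[U_L]}f_L(ux)\psi_A^{-1}(u)\,du .
$$
In cases (Db) and (Be), put also
$$
\CF_L(x)=\int_{U_L(\BA)\backslash U(\BA)}f_L^\psi(ux)\psi_A^{-1}(u)\,du .
$$

Fix dual isotropic subspaces $X,X'\subset W'$ of dimension $ni$, and put $V^0=(X+X')^\perp\subset V$. The stabilizer $Q'$ of $X$ in $H'$ has Levi part $\GL(X)\times G'$, where $G'$ is the group of $W'\cap V^0$.

In case (Db), fix a reduced $L\in\CL$ with $L_0\cap W_0=0$ and $L_0\cap W'=X$. Then $L_0\cap V^0$ is the graph of an anti-isometry $W'\cap V^0\to W$ (see Sec.~3). It induces an isomorphism $b\mapsto b^\iota$ from $G'$ to $G$, characterized by $b^\iota b\in P_L$. We lift it to the covers by requiring that $b^\iota b$ lie in the split subgroup. Let $\sigma$ be an irreducible cuspidal representation of $G(\BA)$, and put $\sigma^\iota(b)=\sigma(b^\iota)$. For $\varphi\in\sigma$ and $h\in H'(\BA)$, define
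\begin{align}
\CE(f,\varphi)(h)&=\int_{[G]}\int_{[U]}E(f,ugh)\psi_A^{-1}(u)\varphi(g)\,du\,dg,\label{kernel}\\
\Lambda(f,\varphi)(h)&=\int_{G(\BA)}\CF_L(gh)\varphi(g)\,dg.\label{section}
\end{align}
The choice $L=\delta_0^{-1}L_*$, with $\delta_0$ as in \cite{GS21}, gives the section and the conjugation $\iota$ of that paper.

\medskip\noindent{\bf 3. The identities}\medskip

For a group $\mathcal H$ of one of our types, let $r_{\mathcal H}$ be $\wedge^2$ if $\mathcal H$ is symplectic or even orthogonal, and $\mathrm{sym}^2$ if it is metaplectic or odd orthogonal. Let $r^{(j)}_{\mathcal H}$ be $r_{\mathcal H}$ for even $j$, and the other of these two representations for odd $j$. The normalizing factor for $\Delta(\tau,c)|\det|^s\otimes\pi$ is
$$
d_{\mathcal H}(s;c,\pi)=L\bigl(s+\tfrac{c+1}2,\pi\times\tau\bigr)\prod_{k=1}^cL\bigl(2s+k,\tau,r_{\mathcal H}^{(c-k)}\bigr).
$$
Metaplectic Satake parameters are taken relative to $\gamma_\psi$. For a Siegel parabolic subgroup we write $\pi=\one$, and we drop it from $d_{\mathcal H}$. Here $L(s,\one\times\tau)$ is $L(s,\tau)$ if $\mathcal H$ is symplectic, and $1$ otherwise. These are the factors listed in \cite{GS21}. In all cases $r_{H'}=r_H^{(m)}$, so splitting the product at $k=i$ gives
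\begin{equation}\label{dd}
\frac{d_{H'}(s;i,\sigma^\iota)}{d_H(s;m+i)}=\frac{L(s+\frac{i+1}2,\sigma^\iota\times\tau)}{d_H(s+\frac i2;m)}.
\end{equation}

Let $S$ be a finite set of places, containing the Archimedean ones, outside which $\tau$, $\sigma$, $\psi$ are unramified and the linear algebra data above come from a self-dual lattice. (The dyadic places lie in $S$ if a metaplectic group or a quadratic space of odd dimension occurs.) Outside $S$, integral points have volume one. For $v\notin S$ fix spherical vectors $\xi_v^0\in\Delta(\tau_v,i)$ and $\varphi_v^0\in\sigma_v$.

\begin{thm}\label{A}
In case (Db), the following hold.
\begin{enumerate}
\item For $\Re(s)$ large, \eqref{section} converges absolutely, and
$$
\CE(f,\varphi)(h)=\sum_{\gamma\in Q'(F)\backslash H'(F)}\Lambda(f,\varphi)(\gamma h).
$$
\item $\Lambda(f,\varphi)$ continues to a smooth meromorphic section of
$$
\Ind_{Q'(\BA)}^{H'(\BA)}\gamma_\psi\Delta(\tau,i)|\det|^s\otimes\sigma^\iota.
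$$
Hence $\CE(f,\varphi)=E(\Lambda(f,\varphi))$ as meromorphic functions.
\item If $f$ and $\varphi$ are spherical outside $S$, then
$$
\lambda_S:=\frac{d_H^S(s;m+i)}{d_{H'}^S(s;i,\sigma^\iota)}\,\Lambda(f,\varphi)=\Lambda_S\otimes\bigotimes_{v\notin S}\lambda_v^0 .
$$
Here $\Lambda_S$ is given by the integral \eqref{section} over $\prod_{v\in S}F_v$, and $\lambda_v^0$ is the spherical section with $\lambda_v^0(1)=\xi_v^0\otimes\varphi_v^0$. Thus the normalized series satisfy
$$
d_H^S(s;m+i)\,\CE(f,\varphi)=d_{H'}^S(s;i,\sigma^\iota)\,E(\lambda_S).
$$
\end{enumerate}
\end{thm}

In case (Be), define $\CE(f)$ by \eqref{kernel}, with $G=1$ and $\varphi=1$. For $i\geq1$, let $X^\pm$ represent the two $H'(F)$-orbits of maximal isotropic subspaces of $W'$. Put $\Lambda^\pm(f)=\CF_L|_{H'(\BA)}$, where $L=X^\pm\oplus V_{<0}$.

In case (FJ), $U$ maps onto the Heisenberg group of $W'$. We scale $A$, as in \cite{GS21}, so that $U_1(\BA)$ acts by $\psi_A^{-1}$ in the Weil representation $\omega=\omega_{\psi^{-1}}$. We realize $\omega$ on the Schwartz space of $X'(\BA)$, and write $\theta^\phi$ for the theta series. Now $H'(\BA)$ is taken to be metaplectic exactly when $H(\BA)$ is linear. With $L=X\oplus V_{<0}$, put
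\begin{align*}
\CE(f,\phi)(h)&=\int_{[U]}E(f,uh)\theta^\phi(uh)\,du,\\
\Lambda(f,\phi)(h)&=\int_{U_L(\BA)\backslash U(\BA)}f_L^\psi(uh)\,(\omega(uh)\phi)(0)\,du.
\end{align*}

\begin{thm}\label{B}
The three assertions of Theorem \ref{A} hold in cases (Be) and (FJ), with $\sigma^\iota=\one$ and the following changes. In case (Be), for $i\geq1$, $\CE(f)$ is the sum of the two Eisenstein series attached to $\Lambda^\pm(f)$, which are induced from the stabilizers of $X^\pm$. In case (FJ), $\gamma_\psi$ in part (2) is replaced by $\gamma_{\psi^{-1}}$ if $H(\BA)$ is linear and by $1$ otherwise, and $\phi$ is spherical outside $S$ in part (3).
\end{thm}

\medskip\noindent{\bf 4. Quoted results}\medskip

\begin{itemize}
\item[(F1)] If $\tau_v$ is unramified, with Satake characters $\chi_1,\dots,\chi_n$ in any order, then $\Delta(\tau_v,c)$ is the representation $\pi_\chi$ induced from the character $\bigotimes_k\chi_k\circ\det$ of $\GL_c^n$ \cite[Sec.~2.2]{CFGK19}.
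\item[(F2)] Let $\chi$ be any $n$-tuple of unramified characters. Consider the unipotent radical opposite to the inducing parabolic subgroup of $\pi_\chi$, with the character given by the traces of the blocks next to the diagonal. The equivariant functionals on $\pi_\chi$ form a line. The Jacquet integral continues to such a functional, whose value on a translate of the spherical vector is a Laurent polynomial in the $\chi_k(\varpi)$ \cite[Prop.~2, Sec.~3]{CFGK23}.
\item[(F3)] The constant term of $\Delta(\tau,m+i)$ along the parabolic subgroup $P$ of type $(ni,nm)$ lies in $\delta_P^{1/2}\bigl(\Delta(\tau,i)|\det|^{-m/2}\otimes\Delta(\tau,m)|\det|^{i/2}\bigr)$ \cite[Lemma 4.1]{JL13}.
\item[(F4)] For $\Re(s)$ large, $\sum_L|f_L|$ converges locally uniformly and has moderate growth. On sections of a given level, $f\mapsto E(f)$ continues to a meromorphic family of continuous maps into functions of uniform moderate growth. See \cite{MW95}, and \cite{La08} for the passage to smooth sections. Like \cite{GS21}, we use this general theory for the metaplectic group too. The partial $L$-functions above are meromorphic \cite{L71,Ga18}.
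\item[(F5)] A standard intertwining integral multiplies the normalized spherical vector of the principal series of $\mu$ by $\prod_\alpha L(0,\mu\circ\alpha^\vee)/L(1,\mu\circ\alpha^\vee)$. The product is over the roots that are inverted, and the integral converges absolutely if all $\Re(\mu\circ\alpha^\vee)>0$ \cite{Ca80}. For $\gamma_\psi\mu$ on the metaplectic group, the formula is that of the odd orthogonal group \cite{Ga18}.
\end{itemize}
In Sec.~6 we also use the Casselman--Shalika formula at the identity.

Automorphic representations are taken in their smooth realizations. Thus a smooth function of uniform moderate growth belongs to an irreducible discrete representation if its isotypic components under a maximal compact subgroup do. The isotypic subspaces are finite dimensional. So this condition on components is preserved by absolutely convergent integrals, with locally uniform bounds, and by analytic continuation.

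\section{Analysis of the Fourier coefficient of $E(f)$}

All the vanishing and invariance statements that we need come from the next lemma. Fix a finite place $v$ at which $\tau$ is unramified.

\begin{lem}\label{key}
Let $L\in\CL$. Let $R\subset H$ be a unipotent $F$-subgroup, and let $\ell$ be a linear form on its Lie algebra $\mathfrak r$ which vanishes on $[\mathfrak r,\mathfrak r]$. Assume that, for some $x$,
$$
\int_{[R\cap P_L]}f_L(rx)\,\psi^{-1}(\ell(\log r))\,dr\neq0 .
$$
Then there is $B\in\fh\otimes F_v$ such that
$$
BL\subset L\otimes F_v,\qquad B^nL=0,\qquad \ell(T)=\tfrac12\tr(BT)\quad(T\in\mathfrak r).
$$
\end{lem}

\begin{proof}
The integral gives a nonzero functional on $\Delta(\tau_v,m+i)$ which is equivariant for $(R\cap P_L)(F_v)$ and the character $\psi_v\circ\ell\circ\log$. By (F1), this representation is a space of sections of a line bundle on the variety of flags
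$$
0=D_0\subset D_1\subset\cdots\subset D_n=L\otimes F_v,\qquad \dim D_k=k(m+i).
$$
Some orbit in this variety must carry an equivariant functional \cite[Sec.~6]{BZ76}. Unipotent elements of a stabilizer act trivially on the fibre. Hence there is a flag, with stabilizer $Q\subset H$, such that the character is trivial on $(R\cap Q)(F_v)$.

So $\ell$ vanishes on $\mathfrak r\cap\mathfrak q$, and extends to a linear form on $\fh\otimes F_v$ which vanishes on $\mathfrak q$. Write this form as $\frac12\tr(B\,\cdot)$. Then $B$ lies in $\mathfrak q^\perp$, which is the nilradical of $\mathfrak q$. Thus $BD_k\subset D_{k-1}$ for all $k$.
\end{proof}

\begin{prop}\label{orbits}
In any of the three cases, assume that $\int_{[U_1\cap P_L]}f_L(ux)\psi_A^{-1}(u)\,du\neq0$ for some $x$. Then $A^n$ kills the lowest homogeneous component of every vector of $L$, and the $U(F)$-orbit of $L$ contains exactly one reduced subspace.
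\end{prop}

\begin{proof}
Apply Lemma \ref{key} to $R=U_1$. Since $B-A$ is orthogonal to $\fh_{\geq1}$, its components have degree $>-1$. If $w\in L$ has lowest component $w_j$, then the component of degree $j-n$ of $B^nw=0$ is $A^nw_j$. This proves the first assertion. As $A^n$ is injective on $V_{>0}$, we get $L\cap V_{>0}=0$.

An isotropic vector orthogonal to $L$ lies in $L$. So no nonzero vector of $V_{>0}$ is orthogonal to $L$, and $L$ contains a complement to $V_{\geq0}=V_{>0}^\perp$. The unipotent radical of the stabilizer of $V_{>0}$ lies in $U$, and is transitive on the isotropic complements to $V_{\geq0}$. We may therefore assume that $L\supset V_{<0}$, and then $L$ is reduced. Finally, $L_0$ is the image of $L\cap V_{\geq0}$ in $V_0$, which depends only on the orbit.
\end{proof}

Let $L$ be reduced. The kernel of the restriction map $\mathfrak p_L\to\End(L)$ is spanned by $L*L^\perp$, which has degrees $\leq0$. So restriction identifies the Lie algebra of $U_L$ with $\End(L)_{>0}$. Note also that $\frac12\tr(BT)=\tr(BT|_L)$ for $B,T\in\mathfrak p_L$.

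\emph{From here to the end of Sec.~5 we are in case (Db).} Let $p:L_0\to W$ be the projection along $W'$. For a linear map $\zeta:W\to L_0$, let $T_\zeta\in\End(L)$ be $\zeta p$ on $L_0$, and $p\zeta$ on each $W_j$ with $j<0$.

\begin{lem}\label{inv}
If $p\zeta$ is nilpotent, then $f_L^\psi$ is left invariant under every element of $P_L(\BA)$ which acts on $L$ by $\exp(tT_\zeta)$, $t\in\BA$.
\end{lem}

\begin{proof}
The map $T=T_\zeta$ is nilpotent, has degree $0$ and commutes with $A|_L$. We may assume that $T\neq0$. Regard it as an element of a graded Levi subalgebra of $\mathfrak p_L$. Then $t\mapsto f_L^\psi(\exp(tT)x)$ is a function on $F\backslash\BA$. Suppose that its Fourier coefficient at $c\in F$ is nonzero. Lemma \ref{key}, for $R=U_L\exp(FT)$, gives an endomorphism of $L\otimes F_v$,
$$
B=A+B_0+B_1+\cdots,\qquad B^n=0,\qquad \tr(B_0T)=c,
$$
where $B_j$ has degree $j$. The component of degree $1-n$ of $B^n=0$ reads
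$$
\sum_{k=0}^{n-1}A^kB_0A^{n-1-k}=0 .
$$
Let $\hat\zeta\in\End(L)$ be the projection $L\to W_{1-n}=W$ followed by $\zeta$. Evaluating on each graded piece, we see that $T=\sum_kA^{n-1-k}\hat\zeta A^k$. Hence
$$
c=\tr\Bigl(\hat\zeta\sum_kA^kB_0A^{n-1-k}\Bigr)=0,
$$
and the function is constant.
\end{proof}

\begin{cor}\label{cor}
\begin{enumerate}
\item[(a)] Let $L$ be reduced, and put $I=L_0\cap W_0$. Let $N_I$ be the unipotent radical of the stabilizer $G_I$ of $I$ in $G$. Then $f_L^\psi$ and $\CF_L$ are left $N_I(\BA)$-invariant.
\end{enumerate}
For the subspace $L$ of Theorem \ref{A}, put $L^0=L\cap V^0\cong W^n$, so that $L=X\oplus L^0$. Then $f_L^\psi$ is left invariant under the elements of $P_L(\BA)$ which
\begin{enumerate}
\item[(b)] act trivially on $X$ and on $L/X$, or
\item[(c)] act trivially on $X$, and diagonally on $L^0$ by an element of $\SL(W)(\BA)$.
\end{enumerate}
\end{cor}

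\begin{proof}
(a) Since $L_0$ is Lagrangian in $V_0$, $p(L_0)$ is the orthogonal complement $I^\perp$ of $I$ in $W$. An element $T$ of the Lie algebra of $N_I$ satisfies $TW\subset I^\perp$ and $TI^\perp\subset I\subset L_0$. Choose $\zeta$ with $p\zeta=T$ and $\zeta=T$ on $I^\perp$. Then $T$ preserves $L$ and acts on it by $T_\zeta$, so the lemma applies. The assertion for $\CF_L$ follows, since $N_I$ normalizes $U$ and $U_L$ and fixes $\psi_A$.

(b) The group $\Hom(V_{<0},X)$ lies in $U_L$, and $\psi_A$ is trivial on it. For the rest, take $\zeta$ with values in $X$.

(c) Take $\zeta$ with values in $L_0\cap V^0$, such that $p\zeta$ is an elementary nilpotent matrix. The corresponding one-parameter groups generate $\SL(W)(\BA)$.
\end{proof}

\section{The contribution of the open orbit to $\CE(f,\varphi)$}

In this section we prove Theorem \ref{A}(1). For $\Re(s)$ large, (F4) and the rapid decay of $\varphi$ make all the sums and integrals below absolutely convergent.

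Group the terms of $E(f)$ by $U(F)$-orbits. The orbit of $L$ contributes
$$
\int_{U_L(F)\backslash U(\BA)}f_L(ux)\psi_A^{-1}(u)\,du
$$
to the Fourier coefficient. So Proposition \ref{orbits} gives
\begin{equation}\label{sum}
\int_{[U]}E(f,ux)\psi_A^{-1}(u)\,du=\sum_{L\in\CL\ \mathrm{reduced}}\CF_L(x).
\end{equation}
We have $\CF_{\gamma L}(\gamma x)=\CF_L(x)$ for $\gamma\in G(F)H'(F)$.

For an isotropic subspace $I\subset W$, let $\CF_I$ be the sum of the terms with $L_0\cap W_0=I$. By Corollary \ref{cor}(a), it is left invariant under $G_I(F)N_I(\BA)$. The $G(F)$-orbit of $I$ contributes
$$
\int_{G_I(F)\backslash G(\BA)}\CF_I(gh)\varphi(g)\,dg
$$
to \eqref{kernel}. If $I\neq0$, then $G_I$ is a proper parabolic subgroup, and this vanishes since $\varphi$ is cuspidal.

Let $I=0$. Then $p$ is onto, and its kernel $X_1=L_0\cap W'$ has dimension $ni$. Also, $L_0$ projects isomorphically onto the orthogonal complement $X_1^\perp$ of $X_1$ in $W'$. Thus $L_0/X_1$ is the graph of an anti-isometry $X_1^\perp/X_1\to W$. Conversely, each such anti-isometry gives a reduced subspace.

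For every isotropic $X_1$ of dimension $ni$ these anti-isometries exist, by Witt's theorem, and the isometry group of $W$ permutes them simply transitively. In the orthogonal case, an isometry of determinant $-1$ changes the family of $L$. So in all cases $G(F)$ is simply transitive on the $L\in\CL$ with $I=0$ and given $X_1$. Finally, $H'(F)$ is transitive on the subspaces $X_1$, because $m\geq1$. Hence the terms with $I=0$ contribute
$$
\sum_{\gamma\in Q'(F)\backslash H'(F)}\int_{G(\BA)}\CF_L(g\gamma h)\varphi(g)\,dg,
$$
where $L$ is the subspace fixed in Sec.~1. This proves part (1).

\section{The section $\Lambda(f,\varphi)$ and its relation to the case $i=0$}

We now prove Theorem \ref{A}(2), and reduce part (3) to a local statement for $i=0$. The space $V^0$ carries the data of Sec.~1 with $i=0$. We mark the corresponding objects by a superscript $0$.

Let $N$ be the unipotent radical of the stabilizer of $X$ in $H$, and put $f^N(x)=\int_{[N]}f_L(ux)\,du$. The group $N$ lies in $P_L$, and its image in $\GL(L)$ is $\Hom(L^0,X)$. By Corollary \ref{cor}(b),
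\begin{equation}\label{fN}
f_L^\psi(x)=\int_{[U^0\cap P_L]}f^N(ux)\psi_A^{-1}(u)\,du .
\end{equation}
The modulus character for an isotropic subspace of dimension $k$ in a space of dimension $d$ is $|\det|^{d-k-\delta}$. So (F3) shows that $f^N|_{H^0(\BA)}$ is a section for $\Delta(\tau,m)$ at the point $s+\frac i2$. It also shows that the function $a\mapsto f_L^\psi(ax)$ on $\GL(X)(\BA)$ lies in
\begin{equation}\label{twist}
\gamma_\psi\,\delta_{Q'}^{1/2}\,\Delta(\tau,i)\,|\det|^{s+m(n-1)}.
\end{equation}

\begin{prop}\label{equiv}
Let $q\in Q'(\BA)$ have Levi component $ab$, where $a\in\GL(X)(\BA)$ and $b\in G'(\BA)$. For $\Re(s)$ large,
$$
\Lambda(f,\varphi)(qh)=|\det a|^{-m(n-1)}\int_{G(\BA)}\int_{U_L(\BA)\backslash U(\BA)}\varphi(b^\iota g)f_L^\psi(augh)\psi_A^{-1}(u)\,du\,dg.
$$
\end{prop}

\begin{proof}
Replace $g$ by $b^\iota g$ in \eqref{section}. The element $q_1=b^\iota q$ normalizes $U$ and $U_L$, and fixes $\psi_A$. Moving it to the left of $u$ changes the measure by $|\det a|^{-\dim V_{>0}}$, and $\dim V_{>0}=m(n-1)$. By Corollary \ref{cor}(b) and (c), $f_L^\psi(q_1x)=f_L^\psi(ax)$.
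\end{proof}

By \eqref{twist}, the integrand, with the factor in front, lies in $\delta_{Q'}^{1/2}\gamma_\psi\Delta(\tau,i)|\det|^s\otimes\sigma^\iota$ as a function of $(a,b)$. In view of the last paragraph of Sec.~1, part (2) follows from the next proposition.

\begin{prop}\label{cont}
The function $\Lambda(f,\varphi)$ continues meromorphically in $s$. It is smooth and of uniform moderate growth in $h$.
\end{prop}

\begin{proof}
Write $x\cdot f$ for the right translate of $f$ by $x$, and put
$$
\Lambda^0(f)=\CE^0\bigl(f^N|_{H^0(\BA)},\varphi\bigr)(1).
$$
By (F4), this is a meromorphic family of continuous functionals on the sections of a given level. It transforms by $\psi_A$ under $(NU^0)(\BA)$, where $\psi_A$ is trivial on $N(\BA)$.

Let $Y_j=\exp(W_j*X')$ and $Y=\prod_{j>0}Y_j$. The group $Y$ is abelian, and $G$ normalizes it and preserves its measure. We have $U=\exp(V_{>0}*X)\,U^0\,Y$ and $U_L=\exp(V_{>0}*X)\,(U^0\cap P_L)$. So \eqref{fN}, and part (1) for $i=0$, give
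\begin{equation}\label{Y}
\Lambda(f,\varphi)(h)=\int_{Y(\BA)}\Lambda^0(yh\cdot f)\,dy\qquad(\Re(s)\gg0).
\end{equation}

Choose bases of $X'$ and $X$ with $\langle e_a',e_b\rangle=\delta_{ab}$. Fix $j>0$, and let
$$
y=\exp\sum_aw_a*e_a'\quad(w_a\in V_{\geq j}),\qquad z=\exp\sum_av_a*e_a\quad(v_a\in W_{1-j}).
$$
Then $yv_a=v_a$ and $ye_a=e_a+w_a$. By \eqref{star}, $yzy^{-1}\in NU^0$, and
\begin{equation}\label{exch}
\Lambda^0(yz\cdot f)=\psi\Bigl(\sum_a\langle w_a,Av_a\rangle\Bigr)\Lambda^0(y\cdot f).
\end{equation}
The sum depends only on the component of $y$ in $Y_j$, and is a perfect pairing between this component and $(v_a)$.

We integrate in \eqref{Y} over $Y_\kappa,Y_{\kappa-1},\dots$, in this order. Let $\Lambda_j$ be the functional obtained just before the integration over $Y_j$. Assume inductively that it is a meromorphic family of continuous functionals. It satisfies \eqref{exch} for $y\in Y_j(\BA)$.

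Taking $z$ which fix $f$, we see that $\Lambda_j(y\cdot f)$ vanishes unless the finite part of $y$ lies in a compact set, which depends only on the level. Differentiating in $z$, we see that multiplication by a polynomial in $y_\infty$ amounts to replacing $f$ by a derivative of $f$. Induced representations have moderate growth. So, locally in $s$ and after clearing a pole, $|\Lambda_j(y\cdot f)|\leq\|y\|^C\|f\|'$ for a fixed $C$ and a fixed continuous seminorm. Applying this bound to the derivatives of $f$, we find that $\Lambda_j(y\cdot f)$ decays rapidly. Its integral is therefore again a meromorphic family of continuous functionals.

Thus $\Lambda(f,\varphi)(h)$ is the value of such a family at $h\cdot f$. This gives smoothness and uniform moderate growth. One level suffices here: by Proposition \ref{equiv}, the Iwasawa decomposition and reduction theory, we may keep the finite part of $h$ in a compact set.
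\end{proof}

We turn to part (3). View $f_L^\psi$ as a function with values in $\Delta(\tau,i)$. If $f$ is spherical outside $S$, then by \eqref{fN}, (F1), (F2) and (F3),
$$
f_L^\psi=f_S^\psi\otimes\bigotimes_{v\notin S}f_v^0 .
$$
Here $f_v^0$ is spherical, and its value at $1$ is $\xi_v^0\otimes\CW_v$. The function $\CW_v$ is the spherical vector in the model (F2) of $\Delta(\tau_v,m)$, normalized by $\CW_v(1)=1$; we show in Sec.~5 that this is possible. This is the normalization of \cite{GS21}.

The absolutely convergent integral \eqref{section} factors accordingly. Its factor at $v\notin S$ is a spherical section, whose value at $1$ is given by the local form of \eqref{Y}. Suppose that $y\in Y(F_v)$ is not integral, and let $j$ be the lowest degree in which it has a nonintegral component. By right invariance we may delete the lower components. Then \eqref{exch}, with integral $z$, shows that the integrand vanishes at $y$.

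So the value at $1$ is $\xi_v^0$ times the local integral for $i=0$ at $s+\frac i2$. By \eqref{dd}, part (3) now follows from Theorem \ref{unr} below. Since the models in (F2) are unique at every place \cite[Theorem 4]{CFGK23}, $\Lambda_S$ also factors over $S$ when the data are decomposable.

\section{The unramified integral and a difference equation}

In this section $i=0$. We fix $v\notin S$ and drop it from the notation, so that groups and spaces are taken over $F_v$. Let $q$ be the order of the residue field, and $\mathbf K$ the standard maximal compact subgroup. Integrals with values in $\sigma$ are understood weakly.

\begin{thm}\label{unr}
For $\Re(s)$ large,
$$
\int_G\int_{U_L\backslash U}f^0(ug)\psi_A^{-1}(u)\,\sigma(g)\varphi^0\,du\,dg=\frac{L(s+\frac12,\sigma^\iota\times\tau)}{d_H(s;m)}\,\varphi^0 .
$$
\end{thm}

For symplectic and even orthogonal $G$, this is the unramified computation of \cite{CFGK19}. For $n=1$ it goes back to \cite{PSR87}. We use neither result.

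Write $x\in UG$ as $bk$, with $b\in P_L$ and $k\in\mathbf K$, and put $\nu(x)=|\det(b|_L)|$. By the proof of Proposition \ref{orbits} and by Sec.~3, $x\mapsto x^{-1}L$ identifies $U_L\backslash UG$ with the open set of Lagrangians, in the family of $L$, which are transversal to $W_0\oplus V_{>0}$. The same arguments apply to integral points. This open set is defined by the nonvanishing of one Pl\"ucker coordinate, and $\nu(x)$ is the absolute value of that coordinate on a primitive generator of $\det(x^{-1}L)$. Hence
\begin{equation}\label{nu}
\begin{gathered}
\nu\leq1,\quad\text{the level sets of $\nu$ in $U_L\backslash UG$ are compact,}\\
\text{and $\nu=1$ exactly on the integral points.}
\end{gathered}
\end{equation}

Put $D_k=W_{1-n}\oplus\cdots\oplus W_{k-n}$ for $k<n$, and $D_n=L$. Let $Q$ be the stabilizer of this flag. For unramified characters $\chi=(\chi_1,\dots,\chi_n)$, let $f_\chi$ be the spherical function, with $f_\chi(1)=1$, in the representation induced from the character $\gamma_\psi\bigotimes_k\chi_k\circ\det$ of $Q$. Define $c(\chi)$ by
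$$
\int_G\int_Uf_\chi(ug)\psi_A^{-1}(u)\,\sigma(g)\varphi^0\,du\,dg=c(\chi)\varphi^0 .
$$
This converges absolutely in a cone $\Re\chi_1\gg\cdots\gg\Re\chi_n\gg0$. Indeed, $\int_U|f_\chi(ug)|\,du$ is an intertwining integral. By (F5) it is a constant times $\nu(g)^{\Re\chi_n+\rho}$, for a fixed $\rho$, and $\nu(g)^{-1}$ is at least the largest absolute value of an entry of $g$. The inner integral is bi-invariant under $G\cap\mathbf K$, since $b^\iota b\in Q$ for $b\in H'$. So the result is a multiple of $\varphi^0$.

Let $\tau_\chi$ be the unramified representation with Satake characters $\chi$, and put
$$
J(\chi)=\prod_{a<b}\prod_{k=1}^mL(k,\chi_a\chi_b^{-1})^{-1},\qquad
c^*(\chi)=J(\chi)\,\frac{L(\frac12,\sigma^\iota\times\tau_\chi)}{d_H(0;m)},
$$
where $d_H$ is formed with $\tau_\chi$. We shall prove that $c=c^*$.

\begin{lem}\label{limit}
As $t\to+\infty$, $c(\chi_1|\cdot|^t,\chi_2,\dots,\chi_n)$ tends to $c(\chi_2,\dots,\chi_n)$. For $n=1$ it tends to $1$.
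\end{lem}

\begin{proof}
For $n=1$, use \eqref{nu} and dominated convergence. For $n>1$, write $ug=\hat g\,u'g'u''$. Here $u''$ lies in the unipotent radical of the stabilizer of $W_{n-1}$, the elements $u',g'$ lie in the groups $U,G$ for $n-1$, and $\hat g\in\SL(W_{1-n})\subset Q$ may be dropped. The radical is opposite to the stabilizer of $D_1$. So the twist multiplies the integrand by $\nu_1(u'')^t$, where $\nu_1\leq1$, with equality exactly for integral $u''$. Apply dominated convergence again.
\end{proof}

\begin{prop}\label{diff}
Put $\chi^\pm=(\chi_1|\cdot|^{\pm1/2},\chi_2,\dots,\chi_n)$. If $\chi^-$ lies in the cone, then $\alpha\,c(\chi^+)=\beta\,c(\chi^-)$, where
\begin{align*}
\alpha&=\frac{L(0,\sigma^\iota\times\chi_1)\,L(0,\chi_1,r_{H'})}{L(1,\sigma^\iota\times\chi_1)\,L(1,\chi_1,r_{H'})},\\
\beta&=\frac{L(0,\chi_1^2)}{L(m,\chi_1^2)}\cdot
\frac{L(\frac m2,\one\times\chi_1)\,L(m,\chi_1,r_H)}{L(\frac m2+1,\one\times\chi_1)\,L(m+1,\chi_1,r_H)}\cdot
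\prod_{b>1}\prod_\pm\frac{L(\frac12,\chi_1\chi_b^{\pm1})}{L(m+\frac12,\chi_1\chi_b^{\pm1})}.
\end{align*}
\end{prop}

\begin{proof}
Enlarge $W'$, and hence $V$, by a hyperbolic plane with basis $e,e'$, where $\langle e',e\rangle=1$. Mark the enlarged objects by a tilde. Let $\tilde Q$ be the stabilizer of the flag $(F_ve\oplus D_k)_{1\leq k\leq n}$, and let $\tilde f$ be the normalized spherical function induced from $\gamma_\psi\bigotimes_k\chi_k\circ\det$ on $\tilde Q$. Comparing modulus characters gives $\tilde f|_H=f_{\chi^+}$.

Put $y(w)=\exp(w*e')$. For a subspace $C\subset V$, let $\bar N(C)$ be the group of elements $\exp(w*e'+t\,e'*e')$, with $w\in C$ and $t\in F_v$. For $x\in\tilde H$, define
\begin{align*}
\Phi(x)&=\int_{V_{>0}}\int_G\int_U\tilde f(ug\,y(w)x)\psi_A^{-1}(u)\,\sigma(g)\varphi^0\,du\,dg\,dw,\\
\Psi(x)&=\int_{\bar N(W')}\Phi(\bar nx)\,d\bar n .
\end{align*}
We compute $\Psi(1)$ in two ways, and check convergence at the end. The variables $u$ and $w$ together parametrize $(\tilde U\cap\tilde Q)\backslash\tilde U$. So $\Phi$ is left $(\tilde U,\psi_A)$-equivariant. The same holds for $\Psi$, since $\tilde H'$ normalizes $\tilde U$ and fixes $\psi_A$.

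\emph{First computation.} We repeat two arguments of Sec.~4, with $X=F_ve$. The change of variables in Proposition \ref{equiv} shows that $\Phi|_{\tilde H'}$ is a spherical vector in the representation induced from $\gamma_\psi\chi_1\otimes\sigma^\iota$. Here the invariance under $b^\iota b$, and under the unipotent radical of the stabilizer of $X$, is immediate, because these elements lie in $\tilde Q$. The exponent is correct, since on $\GL(X)$ the square root of the modulus character of $\tilde Q$ exceeds that of the stabilizer of $X$ in $\tilde H'$ by $|\cdot|^{m(n-1)}$.

The support argument based on \eqref{exch} restricts $w$ to integral vectors in $\Phi(1)$, so $\Phi(1)=c(\chi^+)\varphi^0$. Now (F5), for $\tilde H'$, gives
$$
\Psi(1)=\alpha\,c(\chi^+)\varphi^0 .
$$

\emph{Second computation.} Let $C_0=\bigoplus_{2-n\leq k\leq0}W_k$. We claim that $\Psi(y(w))=0$ for nonintegral $w\in C_0$. Let $j$ be the lowest degree in which $w$ is not integral. By right invariance we may assume that $w\in V_{\geq j}$. For $w_1\in W_{1-j}$, \eqref{star} gives
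$$
\Ad(y(w))(w_1*e)=w_1*\bigl(e+w-\tfrac\delta2\langle w,w\rangle e'\bigr).
$$
This element has degrees $\geq1$, and $\psi_A$ takes the value $\psi(\langle w,Aw_1\rangle)$ on its exponential. For a suitable integral $w_1$ this value is not $1$, and the claim follows. Therefore $\Psi(1)=\int_{C_0}\Psi(y(w))\,dw$.

The integrations over $V_{>0}$, $\bar N(W')$ and $C_0$ combine to one over $\bar N(C)$, where $C=V_{>0}\oplus W'\oplus C_0$. The space $C$ is a complement to $D_1$. It is stable under $UG$, which preserves its measure. Hence
$$
\Psi(1)=\int_G\int_UM\tilde f(ug)\psi_A^{-1}(u)\,\sigma(g)\varphi^0\,du\,dg,\qquad
M\tilde f(h)=\int_{\bar N(C)}\tilde f(\bar nh)\,d\bar n .
$$
Since $\bar N(V)\cap\tilde Q=y(D_1)$, $M$ is a standard intertwining integral. The group $Q$ scales the measure on $V/D_1$ by $|\det_{D_1}|^{-1}$. So $M\tilde f|_H$ is a multiple of $f_{\chi^-}$.

We find the multiple by (F5). Embed $\tilde f$ in a principal series, ordering $D_1$ before $e$. Then $e$ carries the character $\eta=\chi_1|\cdot|^{m/2}$. The inverted roots are of three kinds.
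\begin{itemize}
\item Those pairing $e$ with $D_1$ give $\chi_1^2|\cdot|^k$, for $0\leq k<m$.
\item The long root, if there is one, gives $\eta$ in the linear case and $\eta^2$ in the metaplectic case.
\item Those pairing $e$ with $D_b/D_{b-1}$ and its dual, for $b>1$, give $\chi_1\chi_b^{\pm1}|\cdot|^{k+1/2}$, for $0\leq k<m$.
\end{itemize}
The products telescope to the three factors of $\beta$. Thus $\Psi(1)=\beta\,c(\chi^-)\varphi^0$.

Finally, the last triple integral converges absolutely, by (F5) applied to $|\tilde f|$. Every translate of $|\tilde f|$ is bounded by a multiple of $|\tilde f|$. So $\Phi$ and $\Psi$ converge absolutely everywhere, by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unr}]
The part of $c^*$ which involves $\chi_1$ is
$$
\frac{L(\frac12,\sigma^\iota\times\chi_1)}{L(\frac{m+1}2,\one\times\chi_1)}\prod_{k=1}^m\Bigl(l_{m-k}(k)\prod_{b>1}\prod_\pm L(k,\chi_1\chi_b^{\pm1})\Bigr)^{-1},
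$$
where $l_j(k)=L(k,\chi_1,r_H^{(j)})$. We have $l_j(k)l_{j+1}(k)=L(k,\chi_1^2)$ and $r_{H'}=r_H^{(m)}$, and
$$
\prod_{k=1}^m\frac{l_{m-k}(k-1)}{l_{m-k}(k+1)}=\frac{l_{m-1}(0)\,l_m(1)}{l_1(m)\,l_0(m+1)}
=\frac{L(0,\chi_1^2)}{L(m,\chi_1^2)}\cdot\frac{l_0(m)}{l_0(m+1)}\cdot\frac{l_m(1)}{l_m(0)}.
$$
It follows that $c^*(\chi^+)/c^*(\chi^-)=\beta/\alpha$. So $c/c^*$ is unchanged by $\chi_1\mapsto\chi_1|\cdot|$. The function $c^*$ clearly satisfies Lemma \ref{limit} as well. By induction on $n$, $c=c^*$ in the cone.

Now replace $\chi$ by $\chi|\cdot|^s$, and integrate over $U_L$ first. This inner integral is the Jacquet integral of (F2). Let $\CW_\chi$ be the function on $\GL(L)$ which it attaches to the spherical vector of $\pi_\chi$. Split the remaining integral according to the value $\nu=q^{-r}$. We get
\begin{equation}\label{series}
\sum_{r\geq0}c_r(\chi)q^{-rs}=J(\chi)\,\frac{L(s+\frac12,\sigma^\iota\times\tau_\chi)}{d_H(s;m)}.
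\end{equation}
By \eqref{nu}, $c_0(\chi)=\CW_\chi(1)$, and each $c_r(\chi)$ is a fixed finite linear combination of values of $\CW_\chi$. By (F2), the coefficients of $q^{-rs}$ on both sides are Laurent polynomials in the $\chi_k(\varpi)$. So \eqref{series} holds, as an identity of power series, for every $\chi$. In particular, $\CW_\chi(1)=J(\chi)$.

Order the Satake characters of $\tau$ so that $\Re\chi_1\geq\cdots\geq\Re\chi_n$. Then $J(\chi)\neq0$, and the normalized spherical function is $\CW=\CW_\chi/J(\chi)$. Dividing \eqref{series} by $J(\chi)$ gives the theorem.
\end{proof}

This completes the proof of Theorem \ref{A}.

\section{Application to Bessel and Fourier--Jacobi coefficients}

We prove Theorem \ref{B}. Proposition \ref{orbits} was proved in all three cases, so again only reduced subspaces contribute to $\CE$.

In case (Be), $A^n$ is injective on $W_0$ too. So a contributing subspace has $L_0\subset W'$, and $L_0$ is maximal isotropic in $W'$. For $i\geq1$ these subspaces form the two $H'(F)$-orbits of $X^\pm$, and \eqref{sum} gives part (1). For $i=0$ there is a single term.

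In case (FJ), $V_0=W'$, so the reduced subspaces form the $H'(F)$-orbit of $L=X\oplus V_{<0}$. The contribution of $L$ is
$$
\int_{U_L(F)\backslash U(\BA)}f_L(uh)\sum_{\xi\in X'(F)}(\omega(uh)\phi)(\xi)\,du .
$$
The term of $\xi$ transforms under $u\in U_L(\BA)$ by $\psi^{-1}(\tr((A+A_\xi)\log u|_L))$. Here $A_\xi:X\to W_{-1/2}$ is a nonzero multiple of the pairing with $\xi$, extended by zero on $V_{<0}$.

If this term contributes, Lemma \ref{key} gives an endomorphism $B=A+A_\xi+(\text{degrees}\geq0)$ of $L\otimes F_v$ with $B^n=0$. Since $A_\xi A=0$ on $L$, the component of $B^n$ of degree $\frac12-n$ is $A^{n-1}A_\xi$. As $A^{n-1}$ is injective on $W_{-1/2}$, we get $\xi=0$. This proves part (1).

For parts (2) and (3) we follow Sec.~4, with $G=1$. Now $L^0=V_{<0}$, so $U_L$ contains $\Hom(L^0,X)$, and \eqref{fN} is immediate. By (F3), the exponent $m(n-1)$ in \eqref{twist} becomes $n$ in case (Be), and $n-\frac12$ in case (FJ). The change of measure in Proposition \ref{equiv} is $|\det a|^{-n}$ in both cases.

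In case (FJ), the functional $\phi\mapsto\phi(0)$ is invariant under the unipotent radical of $Q'$, and transforms under $a$ by $\gamma_{\psi^{-1}}(\det a)|\det a|^{1/2}$. Since $\gamma_\psi\gamma_{\psi^{-1}}=1$, we obtain the stated inducing data.

The proof of Proposition \ref{cont}, and the support argument after it, apply unchanged. In case (FJ), \eqref{Y} acquires the factor $(\omega(yh)\phi)(0)$. This is a Schwartz function of the component of $y$ in $Y_{1/2}$, which is integrated last. At $v\notin S$ and $h=1$, it equals $1$ for integral $y$.

For $i=0$, the local integral is the Jacquet integral for the Whittaker coefficient. By the Casselman--Shalika formula \cite{CS80} and its metaplectic analogue \cite{BFH91}, its value on the normalized spherical section is
$$
\frac1{L(2s+1,\tau,\mathrm{sym}^2)},\qquad
\frac1{L(s+1,\tau)L(2s+1,\tau,\wedge^2)},\qquad
\frac{L(s+\frac12,\tau)}{L(2s+1,\tau,\mathrm{sym}^2)},
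$$
for $H$ odd orthogonal, symplectic and metaplectic, respectively. In each case this is $L(s+\frac12,\one\times\tau)/d_H(s;1)$, where $\one$ in the numerator refers to the type of $H'$. So \eqref{dd} gives part (3), and the proof of Theorem \ref{B} is complete.

\begin{thebibliography}{CFGK23}

\bibitem[BZ76]{BZ76} I. N. Bernstein, A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a non-Archimedean local field}, Russian Math. Surveys 31 (1976).

\bibitem[BFH91]{BFH91} D. Bump, S. Friedberg, J. Hoffstein, \emph{$p$-adic Whittaker functions on the metaplectic group}, Duke Math. J. 63 (1991).

\bibitem[C21]{C21} Y. Cai, \emph{Twisted doubling integrals for classical groups}, Math. Z. 297 (2021); arXiv:1908.10298.

\bibitem[CFGK19]{CFGK19} Y. Cai, S. Friedberg, D. Ginzburg, E. Kaplan, \emph{Doubling constructions and tensor product $L$-functions: the linear case}, Invent. Math. 217 (2019); arXiv:1710.00905.

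\bibitem[CFGK23]{CFGK23} Y. Cai, S. Friedberg, D. Gourevitch, E. Kaplan, \emph{The generalized doubling method: $(k,c)$ models}, Proc. Amer. Math. Soc. 151 (2023); arXiv:2109.11309.

\bibitem[Ca80]{Ca80} W. Casselman, \emph{The unramified principal series of $p$-adic groups I}, Compositio Math. 40 (1980).

\bibitem[CS80]{CS80} W. Casselman, J. Shalika, \emph{The unramified principal series of $p$-adic groups II}, Compositio Math. 41 (1980).

\bibitem[FG16]{FG16} S. Friedberg, D. Ginzburg, \emph{Criteria for the existence of cuspidal theta representations}, Res. Number Theory 2 (2016).

\bibitem[Ga18]{Ga18} F. Gao, \emph{The Langlands--Shahidi $L$-functions for Brylinski--Deligne extensions}, Amer. J. Math. 140 (2018).

\bibitem[G06]{G06} D. Ginzburg, \emph{Certain conjectures relating unipotent orbits to automorphic representations}, Israel J. Math. 151 (2006).

\bibitem[GRS11]{GRS11} D. Ginzburg, S. Rallis, D. Soudry, \emph{The descent map from automorphic representations of $GL(n)$ to classical groups}, World Scientific, 2011.

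\bibitem[GS21]{GS21} D. Ginzburg, D. Soudry, \emph{Two identities relating Eisenstein series on classical groups}, J. Number Theory 221 (2021), 1--108; arXiv:1808.01572.

\bibitem[GGS17]{GGS17} R. Gomez, D. Gourevitch, S. Sahi, \emph{Generalized and degenerate Whittaker models}, Compositio Math. 153 (2017).

\bibitem[H26]{H26} A. X. Hou, \emph{Twisted Jacquet modules and induction from Speh representations}, arXiv:2610.12221.

\bibitem[I94]{I94} T. Ikeda, \emph{On the theory of Jacobi forms and Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. 34 (1994).

\bibitem[JL13]{JL13} D. Jiang, B. Liu, \emph{On Fourier coefficients of automorphic forms of $GL(n)$}, Int. Math. Res. Not. (2013).

\bibitem[L71]{L71} R. P. Langlands, \emph{Euler products}, Yale University Press, 1971.

\bibitem[La08]{La08} E. Lapid, \emph{A remark on Eisenstein series}, in: Eisenstein series and applications, Progr. Math. 258, Birkh\"auser, 2008.

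\bibitem[M97]{M97} C. M{\oe}glin, \emph{Non nullit\'e de certains rel\`evements par s\'eries th\^eta}, J. Lie Theory 7 (1997).

\bibitem[MW87]{MW87} C. M{\oe}glin, J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. 196 (1987).

\bibitem[MW95]{MW95} C. M{\oe}glin, J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.

\bibitem[PSR87]{PSR87} I. Piatetski-Shapiro, S. Rallis, \emph{$L$-functions for the classical groups}, in: Lecture Notes in Math. 1254, Springer, 1987.

\end{thebibliography}

\end{document}
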